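\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
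\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\al}{^{\mathrm a}}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\no}[1]{{\bf[#1]}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}
\title[Finite generation of the kernel of Pic]{On the Picard group: a criterion for finite generation of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{Statement of results}

Fix a field $k$, with algebraic closure $k\al$, and a homomorphism $A\to B$ of finitely generated $k$-algebras. Put $D(A,B)=\Ker[\Pic(A)\to\Pic(B)]$. Guralnick, Jaffe, Raskind and Wiegand \cite[(3.6)]{GJRW} proved that this group is finitely generated when $k$ is perfect, resolution of singularities holds, and $B$ is geometrically integral and faithfully flat over $A$. They asked whether $B$ has to be irreducible, whether it has to be reduced in characteristic zero, and what a general theorem of this kind would say. We give necessary and sufficient conditions, without using resolution. One of the conditions involves \'etale cohomology:
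\begin{itemize}
\item[(T)] $k$ is finite, or the map
$$H^1(\Spec(A\otimes_kk\al),\Z)\to H^1(\Spec(B\otimes_kk\al),\Z)$$
is injective.
\end{itemize}

\no1: Let $k$ be any field and let $B$ be faithfully flat over $A$. In positive characteristic, suppose that $B$ is geometrically reduced. Then $D(A,B)$ is finitely generated if and only if (T) holds. Condition (T) does hold when $B$ is geometrically irreducible, but it can fail when $B$ is a geometrically connected domain, \'etale over $A$.

\no2: Let $k$ be perfect, and let $A\to B$ be any homomorphism. Write $A^+$, $B^+$ for the seminormalizations. Then $D(A,B)$ is finitely generated if and only if (T) holds and the two abelian groups
$$\Ker[A^+/A\red\to B^+/B\red]\qquad\text{and}\qquad J(k)$$
are finitely generated. Here $J$ is an abelian variety constructed in \S\ref{general}; it is zero if $A\to B$ is injective.

\no3: Over an imperfect field, no criterion depending only on $A\otimes_kk\al\to B\otimes_kk\al$ can cover all faithfully flat $B$.

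\no4: The methods also remove resolution from the theorem of \cite{GJRW} on injectivity of $\Pic$ under field extensions. They show that ${}_n\Pic(A)$ is finite for every $n$ when $A$ is seminormal and $k$ is perfect.

Results \no1 and \no2 come from Theorem \ref{main}, which treats every morphism of schemes of finite type over every field. One of its three conditions concerns a ``unipotent part'' of the kernel. We make that condition explicit in the cases above and in several non-affine ones, but not in all cases; see \pref{open}. Along the way we answer \cite[(3.5)]{GJRW} and correct \cite[(3.10)]{GJRW}.

The division of $\Pic$ into unipotent, toric and abelian parts is classical for curves; for affine curves see Wiegand \cite{Wi}. The role of seminormality goes back to Traverso \cite{Tr}, and that of $H^1(X,\Z)$ to Weibel \cite{We}. Geisser \cite{Ge} identified the toric and unipotent parts of the Picard scheme of a proper scheme over a perfect field. For schemes which are not proper, the semi-abelian part appears in the theory of Picard $1$-motives \cite{BVS,Ra,BVK}, in characteristic zero or after inverting the characteristic. Our abelian variety is modelled on that theory. Finite generation is sensitive to $p$-torsion, however, so here the characteristic cannot be inverted.

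\head{Notation and conventions}

Numbered references to \cite{GJRW} are to its arXiv version. All $k$-schemes are of finite type unless obtained by an infinite extension of the base field; they need not be separated or reduced. We write $X\al$ for $X\times_kk\al$, $\Gamma(X)$ for $H^0(X,\cO_X)$, and ${}_nG$ for the $n$-torsion of an abelian group $G$. For $f\colon Y\to X$, both $D(f)$ and $D(Y/X)$ denote $\Ker[\Pic(X)\to\Pic(Y)]$. Cohomology with coefficients in $\Z$ is \'etale.

Let $\Lambda(X)$ be the largest \'etale $k$-subalgebra of $\Gamma(X)$. It commutes with field extensions and is unchanged by universal homeomorphisms. For $k=k\al$ it consists of the locally constant functions.

Let $X^+$ be the seminormalization of $X\red$, and call $X$ {\it seminormal\/} if $X^+=X$. We use the following facts \cite{Tr,Sw,GT}. The map $X^+\to X$ is a finite universal homeomorphism. It is functorial in $X$ and commutes with separable algebraic field extensions. If $\nu\colon N\to X\red$ is the normalization, then a local section of $\nu_*\cO_N$ belongs to $\cO_{X^+}$ exactly when its image in $(\nu_*\cO_N\otimes k(x))\red$ lies in $k(x)$ for every point $x$. Every ring between $A\red$ and $A^+$ is reached from $A\red$ by finitely many steps $R\subset R[b]$ with $b^2,b^3\in R$.

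\section{The kernel over a normal scheme}

We first collect the known finiteness statements that will be needed.

\begin{proposition}\label{known}
Let $X$ be a $k$-scheme.
\begin{enumerate}
\item {\rm(Roquette)} If $X$ is geometrically reduced, then $\Gamma(X)^*/\Lambda(X)^*$ is finitely generated.
\item If $g$ is finite and flat of degree $d>0$, then $d$ kills $D(g)$.
\item If $n$ is invertible in $k$, then ${}_n\Pic(X)$ is finite.
\item If $K/k$ is separable algebraic, then $D(X_K/X)$ is finite.
\item If $X$ is normal and $S\subset X$ is open and dense, then $D(S/X)$ is finitely generated.
\end{enumerate}
\end{proposition}

The first four are \cite[(1.6), (2.1), (2.4), (1.12)]{GJRW}. The last holds because $\Pic(X)$ embeds in the divisor class group.

The next lemma is proved in \cite[(2.8)]{GJRW} with the help of resolution. Serre's argument with logarithmic differentials \cite{Se} makes this unnecessary.

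\begin{lemma}\label{torsion}
If $k$ is algebraically closed and $S$ is normal, then ${}_n\Pic(S)$ is finite for every $n\ge1$.
\end{lemma}

\begin{proof}
It is enough to treat prime $n$, and by \pref{known}(3) we may take $n=p$, the characteristic. By \pref{known}(5) we may take $S$ smooth, affine and connected. Let $F$ be its function field and $\overline S$ a normal projective closure. Let $W$ be the smooth locus of $\overline S$, and let $\Delta$ be the sum of the prime divisors of $W$ which miss $S$. The group
$$H=\{h\in F^*:\operatorname{div}_S(h)\text{ is divisible by }p\}/F^{*p}$$
maps onto ${}_p\Pic(S)$. The map $h\mapsto dh/h$ embeds $H$ in $H^0(W,\Omega^1_W(\Delta))$. This space is finite-dimensional, since $\overline S-W$ has codimension at least $2$.

Choose a $k$-basis $\omega_1,\dots,\omega_r$ of the span of $H$, consisting of elements of $H$. The Cartier operator is $p^{-1}$-linear and fixes every logarithmic form. So if $\sum c_i\omega_i\in H$, then $c_i^{1/p}=c_i$ for all $i$. Hence $|H|\le p^r$.
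\end{proof}

\begin{proposition}\label{normal}
If $k$ is algebraically closed, $N$ is normal and $g\colon V\to N$ is dominant, then $D(g)$ is finitely generated.
\end{proposition}

\begin{proof}
We may take $N$ connected. A closed point of the generic fibre of $g$ spreads out to a finite flat surjection $S'\to S$ which factors through $V$, where $S\subset N$ is open and dense. If $d$ is its degree, restriction maps $D(g)$ into ${}_d\Pic(S)$, with finitely generated kernel. Now use \pref{torsion}.
\end{proof}

\section{The kernel over a seminormal scheme}

Let $g\colon Z\to X$ be a dominant morphism of reduced schemes. Let $I(g)=I(Z/X)$ be the group of isomorphism classes of line bundles on $X$ with a trivialization over $Z$. This is the group of relative Cartier divisors studied in \cite{RS,SW}. It is functorial for commutative squares, and it equals $H^0(X,g_*\cO_Z^*/\cO_X^*)$ in either the Zariski or the \'etale topology. There is an exact sequence
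$$1\to\Gamma(X)^*\to\Gamma(Z)^*\to I(g)\to D(g)\to0.$$

For any $g\colon Z\to X$, put $Z_1=(Z\times_XZ)\red$ and $Z_2=(Z\times_XZ\times_XZ)\red$. Let $M(g)$ be the cokernel of
$$p_{12}+p_{23}-p_{13}\colon\ \Z[\pi_0(Z_2)]\to\Z[\pi_0(Z_1)].$$
It is finitely generated, and $\Hom(M(g),G)$ is the group of locally constant cocycles on $Z_1$ with values in the abelian group $G$.

Each $u\in k^*$ defines a map of sheaves $\Z\to\Gm$. These maps give a homomorphism, functorial in $X$,
$$\kappa_X\colon H^1(X,\Z)\otimes k^*\to\Pic(X).$$

\begin{theorem}\label{seminormal}
Let $k$ be algebraically closed and let $X$ be a $k$-scheme.
\begin{enumerate}
\item $H^1(X,\Z)$ is free of finite rank, and $\Ker(\kappa_X)$ is finitely generated.
\item If $X$ is seminormal and $g\colon V\to X$ is dominant, then the image of $D(g)$ in $\Pic(X)/\Img(\kappa_X)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
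Passing to $X\red$ preserves $H^1(X,\Z)$ and can only enlarge $\Ker(\kappa_X)$, so let $X$ be reduced. Let $\nu\colon N\to X$ be the normalization, and let $\nu_i\colon N_i\to X$ be as above.

\head{Step 1. Proof of (1)}
The sequence $0\to\Z\to\nu_*\Z\to\nu_{1*}\Z\to\nu_{2*}\Z$ is exact, as each stalk is the cochain complex of a nonempty finite set. Hence
$$C:=H^0(X,\nu_*\Z/\Z)=\Hom(M(\nu),\Z).$$
Since $N$ is normal, $H^1(N,\Z)=0$. So we have an exact sequence
$$H^0(N,\Z)\to C\xrightarrow{\ \partial\ }H^1(X,\Z)\to0,$$
and $H^1(X,\Z)$ is finitely generated. It is torsion-free because $H^0(X,\Z)\to H^0(X,\Z/n)$ is onto for every $n$.

The maps $\Z\to\Gm$ also define $e\colon C\otimes k^*\to I(\nu)$, and the composite of $e$ with $I(\nu)\to\Pic(X)$ is $\kappa_X\circ(\partial\otimes1)$. Define
$$\delta\colon I(\nu)\to\Gamma(N_1)^*$$
by sending a local representative $b\in\nu_*\cO_N^*$ to $p_1^*b/p_2^*b$. The values of $\delta$ are cocycles, and $\delta e$ is the natural map
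$$\Hom(M(\nu),\Z)\otimes k^*\to\Hom(M(\nu),k^*).$$
This map is injective with finite cokernel. In particular $e$ is injective.

Let $G\subset C\otimes k^*$ be the preimage of $\Ker(\kappa_X)$, and let $G_0$ be the image of $H^0(N,\Z)\otimes k^*$. Then $e$ embeds $G$ in $\Gamma(N)^*/\Gamma(X)^*$ and maps $G_0$ onto the image of $\Lambda(N)^*$. So $\Ker(\kappa_X)=G/G_0$ is finitely generated by \pref{known}(1).

\head{Step 2. If $X$ is seminormal, $\Ker(\delta)$ is finitely generated}
Partition $X$ into finitely many smooth connected locally closed subschemes $S$ for which $N_S:=(N\times_XS)\red$ is flat over $S$. This is possible by generic flatness and noetherian induction. We claim that
$$I(\nu)\to\prod_SI(N_S/S)$$
is injective. Indeed, let $b$ be a local representative of an element of the kernel. At every point $x$, the images of $b$ and $b^{-1}$ in $(\nu_*\cO_N\otimes k(x))\red$ lie in $k(x)$. By seminormality, $b\in\cO_X^*$.

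The claim embeds $\Ker(\delta)$ in $\prod_S\Ker(\delta_S)$, where $\delta_S$ is defined on $I(N_S/S)$ in the same way as $\delta$. The group $D(N_S/S)$ is finite by \pref{known}(2) and \pref{torsion}. Hence, by \pref{known}(1), $I(N_S/S)$ is finitely generated modulo the image of $\Lambda(N_S)^*$. That image meets $\Ker(\delta_S)$ trivially. For a locally constant function killed by $\delta_S$ is constant on fibres, and so is constant, since each connected component of $N_S$ maps onto $S$. Thus $\Ker(\delta_S)$ is finitely generated.

\head{Step 3. Proof of (2)}
By \pref{known}(1) for $N_1$, the group of cocycles in $\Gamma(N_1)^*$ is finitely generated modulo $\Hom(M(\nu),k^*)$, and hence modulo $\Img(\delta e)$. With Step 2, this shows that $I(\nu)/\Img(e)$ is finitely generated. Therefore so is $D(\nu)/\Img(\kappa_X)$. Finally, pullback to $N$ maps $D(g)$ into $D(V\times_XN/N)$, with kernel contained in $D(\nu)$. The morphism $V\times_XN\to N$ is dominant, so \pref{normal} finishes the proof.
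\end{proof}

\section{Arbitrary morphisms}\label{general}

Call $V$ {\it completed\/} if it is given as a dense open subscheme of a smooth projective scheme $\overline V$. Let $P(V)$ be the Picard variety of $\overline V$, that is, the reduced identity component of its Picard scheme. An {\it h-cover\/} is a morphism of finite type which is refined by a composite of Zariski covers and proper surjections.

\begin{lemma}\label{alter}
Let $S\to T$ be a morphism over a perfect field, with $T$ projective. There is an h-cover $V\to S$ such that $V$ is completed, each component of $V$ dominates an irreducible component of $S$, and $V\to T$ extends to $\overline V$.
\end{lemma}

\begin{proof}
We may take $S$ integral and affine. Let $\overline S$ be the closure of the graph of $S\to T$ in some $\mathbb P^n\times T$. By de Jong \cite[(4.1)]{dJ} there is an alteration $\overline V\to\overline S$ with $\overline V$ smooth and projective. Let $V$ be the preimage of $S$.
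\end{proof}

\begin{definition}\label{J}
Let $f\colon Y\to X$ be a morphism of $k$-schemes. Over the perfect closure of $k$, use \pref{alter} to choose h-covers by completed schemes
$$X_0\to X,\qquad X_1\to X_0\times_XX_0,\qquad Y_0\to X_0\times_XY.$$
We require that the components of $X_0$ dominate components of $X$, and that the projections $p_1,p_2\colon X_1\to X_0$ and $q\colon Y_0\to X_0$ extend to the completions. Let $J_f$ be the reduced identity component of the kernel of
$$\varphi=(p_1^*-p_2^*,\,q^*)\colon P(X_0)\to P(X_1)\times P(Y_0).$$
It is an abelian variety. Fix a finite purely inseparable extension $k'/k$ over which all of these objects are defined, and regard them as objects over $k'$. Finally, put
$$U(f)=D(f)\cap\Ker\big[\Pic(X)\to\Pic((X\al)^+)\big].$$
\end{definition}

The theorem below is valid for any choices made in \pref{J}. If $k$ is perfect then $k'=k$. If $f$ is dominant, then $\overline Y_0\to\overline X_0$ is surjective, so $q^*$ has finite kernel and $J_f=0$.

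\begin{theorem}\label{main}
Let $k$ be any field and let $f\colon Y\to X$ be any morphism of $k$-schemes. Then $D(f)$ is finitely generated if and only if the following three conditions hold.
\begin{itemize}
\item[(U)] $U(f)$ is finitely generated.
\item[(T)] $k$ is finite, or $H^1(X\al,\Z)\to H^1(Y\al,\Z)$ is injective.
\item[(J)] $J_f(k')$ is finitely generated.
\end{itemize}
\end{theorem}

Two lemmas are needed for the necessity of (T) and (J). The first is a form of a well-known fact about the points of a torus; the proof follows Schur's argument on prime divisors of polynomial values.

\begin{lemma}\label{values}
Let $k$ be infinite, let $\theta_1,\dots,\theta_r\in k\al$ be distinct, and let $n_1,\dots,n_r$ be integers with $n_1\ne0$. Then the elements $\psi(x)=\prod_i(x-\theta_i)^{n_i}$, for $x\in k-\{\theta_1,\dots,\theta_r\}$, do not all lie in a finitely generated subgroup $G$ of $(k\al)^*$.
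\end{lemma}

\begin{proof}
If $k$ is algebraic over a finite field, then $G$ is finite, whereas $\psi$ takes infinitely many values. Otherwise $k$ has a subring $R$, equal to $\Z$ or to a polynomial ring $F[t]$ over a field, such that $G$ and the $\theta_i$ lie in a finite extension $E$ of the fraction field of $R$.

Let $m\in R[T]$ be the minimal polynomial of $\theta_1$ with denominators cleared. Infinitely many primes of $R$ divide a nonzero value of $m$ on $R$. This is clear if $m(0)=0$. Otherwise, for $0\ne d\in R$, the element $m(m(0)dy)/m(0)$ is congruent to $1$ modulo $d$, and it is a nonzero nonunit for suitable $y\in R$.

Discard the finitely many primes which divide the leading coefficient of $m$, or which lie under a valuation of $E$ that is nonzero on $G$ or on some $\theta_1-\theta_i$ with $i>1$. A remaining prime gives $x\in R$ and a valuation $v$ of $E$ with $0<v(x-\theta_1)<\infty$, with $v(x-\theta_i)=0$ for $i>1$, and with $v(G)=0$. Then $v(\psi(x))\ne0$, so $\psi(x)\notin G$.
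\end{proof}

The second lemma uses two descent theorems.
\begin{itemize}
\item In characteristic $p$, vector bundles satisfy effective descent along the perfection of an h-cover \cite[Theorem 1.2]{BS}.
\item In characteristic zero, left crystals satisfy h-descent \cite[\S3]{GR}. These are the quasi-coherent complexes on the de Rham prestack. They depend only on the reduced scheme, and on a smooth scheme they include the vector bundles with flat connection.
\end{itemize}

\begin{lemma}\label{lift}
There are a finite Galois extension $K/k'$ and an integer $n\ge1$ with the following property. For each $a\in J_f(K)$, some element of $D(f_K)$ pulls back to the class of $na$ in $\Pic((X_0)_K)$.
\end{lemma}

\begin{proof}
Put $J=J_f$. We extend scalars to $K$ and drop it from the notation; $K$ will be enlarged twice. First arrange that each component of $\overline X_0$ has a rational point. Let $\alpha$ be the composite of the Albanese map $\overline X_0\to P(X_0)^\vee$ with $P(X_0)^\vee\to J^\vee$.

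The Poincar\'e $\Gm$-torsor $\cE$ on $J^\vee\times J$ is a commutative group scheme over $J$. Its fibre at $a\in J(K)$ is an extension $\cE_a$ of $J^\vee$ by $\Gm$, and $\alpha^*\cE_a$ has class $a$.

Let $Z=X_0\amalg Y$, and let $g\colon Z\to X$ be the resulting h-cover. Define $\alpha$ on $Z$ by letting it be zero on $Y$. By the definition of $J$, the maps $\alpha p_1-\alpha p_2\colon\overline X_1\to J^\vee$ and $\alpha q\colon\overline Y_0\to J^\vee$ induce zero on Picard varieties. So they are constant on geometric components. It follows that
$$c=\alpha p_1-\alpha p_2\colon Z_1\to J^\vee$$
has finite image. After enlarging $K$, it is a locally constant cocycle with values in $J^\vee(K)$, that is, a homomorphism $M(g)\to J^\vee(K)$. (The values become rational over a separable extension: on $\overline X_1$ and $\overline Y_0$ they are taken at separable points.)

Replace $\alpha$ by $m\alpha$, where $m\ge1$ kills the torsion of $M(g)$. Then $\alpha^*\cE_a$ has class $ma$ on $X_0$ and is trivial on $Y$. Moreover $c$ now factors through a free quotient of $M(g)$. Let $x_1,\dots,x_r\in J^\vee(K)$ be the images of a basis. Let $W$ be the disjoint union of a finite open cover of $J$ which trivializes the torsors $\cE|_{\{x_i\}\times J}$. Each $x_i$ lifts to $\cE(W)$, and so $c$ lifts to a cocycle $\tilde c\colon M(g)\to\cE(W)$.

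Let $\mathcal M$ be the line bundle on $Z\times W$ obtained from $\cE$ by pullback along $\alpha$. Translation by $\tilde c$ is an isomorphism $p_2^*\mathcal M\to p_1^*\mathcal M$ on $Z_1\times W$, and it satisfies the cocycle condition on $Z_2\times W$.

Suppose that the characteristic is $p>0$. Then $\mathcal M$ descends to the perfection of $X\times W$. Perfection has the effect of inverting $p$ in $\Pic$. So for some $e$, the bundle $\mathcal M^{\otimes p^e}$ is the pullback of a line bundle on $X\times W$. Restrict that bundle to a $K$-point of $W$ lying over $a$. This proves the lemma with $n=mp^e$.

Suppose that the characteristic is zero, and fix a $K$-point of $W$ over $a$. A linear section of $\Lie(\cE_a)\to\Lie(J^\vee)$ gives a connection on the torsor $\cE_a\to J^\vee$. It is invariant under translation by $\cE_a(K)$, and it is flat because $\cE_a$ is commutative. Thus $\alpha^*\cE_a$ underlies an invertible crystal on $Z$, and translation by $\tilde c$ is a descent datum for this crystal. By h-descent it comes from an invertible crystal on $X$. The underlying complex on $X$ is invertible and pulls back to a line bundle in degree zero along the surjection $g$. So it is a line bundle, and the lemma holds with $n=m$.
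\end{proof}

\begin{proof}[Proof of \pref{main}]
Write $\widetilde X=(X\al)^+$ and $\widetilde Y=(Y\al)^+$. These have the same $H^1(-,\Z)$ as $X\al$ and $Y\al$.

\head{Step 1. Necessity}
Suppose that $D(f)$ is finitely generated. Then (U) is clear.

Suppose that (T) fails. There are then a finite Galois extension $K=k(\theta)$ and a class $\lambda\in H^1(X_K,\Z)$ which vanishes on $Y_K$ but not on $X\al$. For $x\in k-\{\theta\}$, the norm $\Nm_{K/k}\kappa_{X_K}(\lambda\otimes(x-\theta))$ lies in $D(f)$. Its pullback to $X\al$ is the image under $\kappa_{X\al}$ of
$$t_x=\sum_{\sigma\in\Gal(K/k)}\sigma\lambda\otimes(x-\sigma\theta).$$
By \pref{seminormal}(1), all the $t_x$ lie in a finitely generated group, and there is a homomorphism $\chi\colon H^1(X\al,\Z)\to\Z$ with $\chi(\lambda)\ne0$. Applying $\chi\otimes1$ to the $t_x$ contradicts \pref{values}.

For (J), take $K$ and $n$ from \pref{lift}. The natural map $\rho\colon J_f(k')\to\Pic(X_0\al)$ has finitely generated kernel, by \pref{known}(5). Given $a\in J_f(k')$, choose $L\in D(f_K)$ lifting $na$. Then $\Nm_{K/k}L\in D(f)$. Since $k'/k$ is purely inseparable, its pullback to $X_{k'}$ is the $[k':k]$-th power of $\Nm_{K/k'}L$. Its pullback to $X_0\al$ is therefore $\rho([K:k]na)$. Hence $[K:k]n\,J_f(k')$ is finitely generated, and so is $J_f(k')$.

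\head{Step 2. The image of $D(f)$ in $\Pic(X_0)$}
From now on assume (U), (T) and (J). Let $E\subset\Pic(\overline X_0)$ be the preimage of the image of $D(f)$ under the surjection $\Pic(\overline X_0)\to\Pic(X_0)$. The Picard group of a smooth projective scheme embeds in the group of rational points of its Picard scheme. Put $E^0=E\cap P(X_0)(k')$. By the theorem of the base, $E/E^0$ is finitely generated.

The elements of $\varphi(E^0)$ are line bundles on $\overline X_1\amalg\overline Y_0$ which are trivial on $X_1\amalg Y_0$. So $\varphi(E^0)$ is finitely generated. A subgroup of finite index in $E^0\cap\Ker(\varphi)$ lies in $J_f(k')$. By (J), $E$ is finitely generated, and hence so is the image of $D(f)$ in $\Pic(X_0)$.

\head{Step 3. Sufficiency}
Regard $D(f)/U(f)$ as a subgroup of $\Pic(\widetilde X)$, and let $D'$ be its intersection with $\Img(\kappa_{\widetilde X})$. The morphism $X_0\al\to X\al$ factors through a dominant morphism to $\widetilde X$. By Step 2 and \pref{seminormal}(2), $D(f)/U(f)$ is finitely generated modulo $D'$. So it remains to show that $G=\kappa_{\widetilde X}^{-1}(D')$ is finitely generated.

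If $H^1(X\al,\Z)\to H^1(Y\al,\Z)$ is injective, then its tensor product with $(k\al)^*$ has finite kernel. It sends $G$ into $\Ker(\kappa_{\widetilde Y})$, which is finitely generated.

If $k$ is finite, some power $x\mapsto x^Q$ of the Frobenius of $k\al/k$ acts trivially on $H^1(X\al,\Z)$. It fixes $D'$ pointwise, so $(Q-1)G\subset\Ker(\kappa_{\widetilde X})$. As ${}_{Q-1}G$ is finite, $G$ is finitely generated.
\end{proof}

\section{The unipotent part}

We turn to condition (U). Consider the coherent $\cO_X$-module
$$\cS_f=\Ker\big[\cO_{X^+}/\cO_{X\red}\to f_*(\cO_{Y^+}/\cO_{Y\red})\big].$$
Its preimage in $\cO_{X^+}$ is a subalgebra, which defines a scheme $X'$ between $X^+$ and $X\red$.

\begin{proposition}\label{unip}
Let $k$ be perfect and let $X$ and $Y$ be reduced.
\begin{enumerate}
\item $U(f)$ is finitely generated if and only if $I(X'/X)$ is. In particular, {\rm(U)} holds if $\cS_f=0$.
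\item If $X$ is affine, or if $k$ has characteristic zero, then {\rm(U)} holds if and only if $H^0(X,\cS_f)$ is a finitely generated abelian group.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $k$ is perfect, $(X\al)^+=(X^+)\al$. By \pref{known}(4), the group
$$D(f)\cap D(X^+/X)=\Ker[D(X^+/X)\to D(Y^+/Y)]$$
has finite index in $U(f)$. The surjection $I(X^+/X)\to D(X^+/X)$ has kernel $\Gamma(X^+)^*/\Gamma(X)^*$, which is finitely generated because $\Lambda(X^+)=\Lambda(X)$. The same is true for $Y$. Finally, the kernel of $I(X^+/X)\to I(Y^+/Y)$ is $I(X'/X)$, as one sees on local representatives. Now apply the snake lemma.

(2) Suppose that $X=\Spec(A)$ and $X'=\Spec(A')$. Consider one step $R\subset R_1=R[b]$, with $b^2,b^3\in R$, of a chain from $A$ to $A'$. The conductor $\mathfrak c=\{r\in R:rb\in R\}$ is an ideal of both rings, and
$$R_1/\mathfrak c=(R/\mathfrak c)[\epsilon]/(\epsilon^2),$$
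where $\epsilon$ is the class of $b$. At a prime containing $\mathfrak c$, the quotient of the two local unit groups may be computed modulo $\mathfrak c$. At any other prime it is trivial. So this quotient of unit sheaves is isomorphic to the coherent sheaf attached to $R/\mathfrak c\cong R_1/R$.

These coherent sheaves have no higher cohomology on $X$. Hence $I(X'/X)$ and $A'/A$ have finite filtrations with the same successive quotients.

In characteristic zero, Roberts and Singh \cite{RS} give a functorial isomorphism $A'/A\cong I(\Spec A'/\Spec A)$ for every such extension $A\subset A'$. It yields an isomorphism of sheaves $\cS_f\cong\cO_{X'}^*/\cO_X^*$ for any reduced $X$.
\end{proof}

Nilpotents do not affect the Picard group of a ring. So \pref{main} and \pref{unip} give the following.

\medskip
\noindent{\bf Affine version of Theorem \ref{main}.}
{\it Let $k$ be perfect, and let $A\to B$ be a homomorphism of finitely generated $k$-algebras, inducing $f$. Then $D(A,B)$ is finitely generated if and only if {\rm(T)} holds and the groups $\Ker[A^+/A\red\to B^+/B\red]$ and $J_f(k)$ are finitely generated.}
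\medskip

\begin{corollary}
Let $k$ be infinite and perfect, and let $A\subset B$ be reduced finitely generated $k$-algebras. Then $D(A,B)$ is finitely generated if and only if {\rm(T)} holds and $A$ contains every $b\in B$ with $b^2,b^3\in A$.
\end{corollary}

\begin{proof}
Here $J_f=0$ and $A^+\subset B^+$. The $k$-vector space $(A^+\cap B)/A$ is a finitely generated group only if it is zero. If it is nonzero, the first step of a chain from $A$ to $A^+\cap B$ supplies $b\notin A$ with $b^2,b^3\in A$. Conversely, any $b\in B$ with $b^2,b^3\in A$ lies in $A^+$ \cite{Sw}.
\end{proof}

Over an imperfect field, $D(X\al/X)$ can be an infinite torsion group. The next lemma shows that little of it dies on a geometrically reduced scheme dominating $X$.

\begin{lemma}\label{descent}
Let $g\colon Z\to X$ be dominant, with $Z$ geometrically reduced, and let $K/k$ be any field extension. Then $D(g)\cap D(X_K/X)$ embeds in a quotient of
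$$\Gamma(Z_K)^*/\Gamma(Z)^*\Lambda(Z_K)^*.$$
In particular it is finitely generated.
\end{lemma}

\begin{proof}
For $L$ in the intersection, choose trivializing sections $t$ of $g^*L$ and $s$ of $L_K$. Put $c=g^*s/t\in\Gamma(Z_K)^*$. The class of $c$ modulo
$$\Gamma(Z)^*\cdot g^*\Gamma(X_K)^*\cdot\Lambda(Z_K)^*$$
depends only on $L$ and defines a homomorphism. Suppose that this class is trivial. After changing $s$ and $t$, we have $c\in\Lambda(Z_K)^*$. Put
$$R=\Lambda(Z)\cap g^*\Gamma(X),\qquad W=\{w\in\Lambda(Z):wt\in g^*H^0(X,L)\}.$$
Both commute with extension of the base field, so $W\otimes_kK=c\,(R\otimes_kK)$. By faithfully flat descent, $W$ is an invertible module over the Artin ring $R$. Hence it is free, with a generator $w$, and $w/c$ is a unit of $R\otimes_kK$.

Choose $\sigma\in H^0(X,L)$ with $g^*\sigma=wt$. The function $\sigma/s\in\Gamma(X_K)$ pulls back to $w/c$, which is a unit of the ring $g^*\Gamma(X_K)$. Since $g_K$ is dominant, the kernel of $g^*$ on $\Gamma(X_K)$ consists of nilpotents. So $\sigma/s$ is a unit, and $\sigma$ trivializes $L$.
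\end{proof}

\begin{theorem}\label{dominant}
Let $k$ be any field. Let $f\colon Y\to X$ be a dominant morphism of geometrically reduced $k$-schemes, and suppose that $\cS_{f\al}=0$. Then $D(f)$ is finitely generated if and only if {\rm(T)} holds.
\end{theorem}

\begin{proof}
We have $J_f=0$. The group $U(f\al)$ is finitely generated by \pref{unip}(1), and the kernel of $U(f)\to U(f\al)$ is finitely generated by \pref{descent}. Apply \pref{main}.
\end{proof}

\section{Faithfully flat morphisms}

Flatness is used only to show that $\cS_f=0$ and to verify (T). The trace argument in the next proof is standard. It is close to de Jong's argument, recorded in \cite{Bh}, for flat descent of the functor $R\mapsto R\red$ in characteristic zero.

\begin{proposition}\label{pure}
Let $A$ be a reduced finitely generated $k$-algebra, and let $B$ be a finitely generated faithfully flat $A$-algebra. Suppose that $B$ is reduced or that $k$ has characteristic zero. Then $\mathfrak aB\red\cap A=\mathfrak a$ for every ideal $\mathfrak a$ of $A$. Consequently, an element of the total ring of fractions of $A$ which lies in $B\red$ lies in $A$.
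\end{proposition}

\begin{proof}
For reduced $B$ the first assertion is faithful flatness. In characteristic zero, let $\mathfrak m$ be a maximal ideal of $A$, and let $R$ be the henselization of $A_{\mathfrak m}$. The ring $R$ is reduced. By \cite[(17.16.2)]{EGA}, $B$ maps over $A$ to a quasi-finite faithfully flat $A$-algebra $B_1$. By \cite[(18.5.11)]{EGA}, $B_1\otimes_AR$ has a nonzero direct factor $C$ which is finite over $R$. It is free, say of rank $d$.

The trace of a nilpotent element of $C$ is nilpotent, hence zero. So $\frac1d\operatorname{Tr}_{C/R}$ induces an $A$-linear map $B\red\to R$ sending $1$ to $1$. An element of $\mathfrak aB\red\cap A$ therefore lies in $\mathfrak aR$, and hence in $\mathfrak aA_{\mathfrak m}$, for every $\mathfrak m$. This proves the first assertion.

If a fraction $v/u$ lies in $B\red$, then $v\in uB\red\cap A=uA$. This proves the second.
\end{proof}

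In particular, the answer to \cite[(3.5)]{GJRW} is yes. Let $\cN_X$ denote the nilradical of $\cO_X$.

\begin{theorem}\label{flat}
Let $k$ be any field, and let $f\colon Y\to X$ be a faithfully flat morphism of $k$-schemes.
\begin{enumerate}
\item If $Y$ is geometrically reduced, then $D(f)$ is finitely generated if and only if {\rm(T)} holds.
\item If $k$ has characteristic zero, then $D(f)$ is finitely generated if and only if both of the maps
$$H^1(X\al,\Z)\to H^1(Y\al,\Z),\qquad H^1(X,\cN_X)\to H^1(Y,\cN_Y)$$
are injective.
\end{enumerate}
\end{theorem}

\noindent{\bf Affine version of Theorem \ref{flat}.}
{\it Let $A\to B$ be a faithfully flat homomorphism of finitely generated $k$-algebras. Suppose that $B$ is geometrically reduced or that $k$ has characteristic zero. Then $D(A,B)$ is finitely generated if and only if {\rm(T)} holds.}

\begin{proof}[Proof of \pref{flat}]
In both cases $\cS_{f\al}=0$. To see this, let $\Spec(A)$ be open in $X\al\red$, and let $\Spec(B)$ be the disjoint union of a finite affine open cover of $Y\al\times_{X\al}\Spec(A)$. Then \pref{pure} shows that $A^+/A\to B^+/B\red$ is injective.

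In case (1), $X$ is geometrically reduced, so \pref{dominant} applies.

In case (2), $U(f\red)$ is finitely generated by \pref{unip}(1). So (U) holds if and only if $D(f)\cap D(X\red/X)$ is finitely generated. The exponential identifies $\cN_X$ with $1+\cN_X$, which gives a functorial exact sequence
$$\Gamma(X\red)^*\to H^1(X,\cN_X)\to D(X\red/X)\to0.$$
The first map kills $\Lambda(X\red)^*=\Lambda(X)^*$, so its image is finitely generated. The same holds for $Y$. Thus the $\Q$-vector space
$$\Ker[H^1(X,\cN_X)\to H^1(Y,\cN_Y)]$$
maps to $D(f)\cap D(X\red/X)$ with finitely generated kernel and cokernel. So (U) holds exactly when this vector space is zero. Since $J_f=0$, we conclude by \pref{main}.
\end{proof}

\begin{proposition}\label{T}
Let $f\colon Y\to X$ be faithfully flat. Then {\rm(T)} holds in each of the following cases:
\begin{enumerate}
\item $X\al$ and all connected components of $Y\al$ are irreducible;
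\item $f$ is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=k\al$, and work with closed points. By flat descent, it suffices to show that every locally constant cocycle $c\colon Y\times_XY\to\Z$ is the coboundary of a locally constant function on $Y$. Note that the projections $Y\times_XY\to Y$ are open.

(1) Let $Y^1,\dots,Y^r$ be the components of $Y$, and let $C_{ij}$ be the set of values of $c$ on $Y^i\times_XY^j$. This set is finite, and it is nonempty because $X$ is irreducible. Take $m\in C_{ij}$ and $n\in C_{jl}$. The loci where $c$ has these values project to nonempty open subsets of $Y^j$, and those subsets meet. The cocycle identity then gives $m+n\in C_{il}$.

Thus $C_{ii}$ is finite and closed under addition, so $C_{ii}=\{0\}$. As $C_{ij}+C_{ji}\subset C_{ii}$, each $C_{ij}$ has a single element $c_{ij}$. Then $c_{ij}=c_{i1}-c_{j1}$, as required.

(2) Put $h(y)=\max\{c(y,y'):f(y')=f(y)\}$. The first projection is open and closed, so $h$ is locally constant. The cocycle identity gives $h(y)=c(y,y')+h(y')$.
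\end{proof}

\begin{corollary}\label{integral}
Let $k$ be any field and let $f\colon Y\to X$ be faithfully flat. Suppose that $Y$ is geometrically irreducible or that $f$ is proper. Then $D(f)$ is finitely generated if $Y$ is geometrically reduced. It is also finitely generated if $k$ has characteristic zero and $X$ is reduced or affine. \qed
\end{corollary}

\section{Examples which limit the hypotheses}

The Picard groups in the first two examples are computed from the Mayer--Vietoris sequence of the conductor square. The first example shows that irreducibility in \pref{integral} cannot be weakened to connectedness.

\begin{example}
Let $k$ be infinite, and let $X$ be the affine line with $0$ and $1$ identified. Form $Y$ by gluing the point $1$ of $\mathbb A^1-\{0\}$ to the point $0$ of $\mathbb A^1-\{1\}$. Then $Y\to X$ is \'etale and surjective, and $Y$ is geometrically connected and geometrically reduced. We have $\Pic(X)=k^*$ and $\Pic(Y)=0$. So the kernel is not finitely generated.

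A twisted form of this example has $Y$ integral. Over $\R$, take
$$A=\R+(t^2+1)\R[t],\qquad B=\{h\in\C[t,(t+i)^{-1}]:h(i)\in\R\}.$$
Over $\C$ this becomes the preceding morphism, and $D(A,B)=\C^*/\R^*$.
\end{example}

\begin{example}
Let $k$ be infinite and perfect, and let $X$ be the plane curve $y(y-x^2+x)=0$. It is a line and a parabola meeting transversally at two points, and $\Pic(X)=k^*$. Removing either of the two points leaves an open set with trivial Picard group. So this open cover has kernel $k^*$.

Hence \cite[(3.10)]{GJRW}, which asserts finite generation for every open cover of a reduced scheme over a perfect field, is false as stated. By \pref{flat}, its conclusion holds exactly when (T) does. By \pref{T}, this includes all geometrically irreducible $X$.
\end{example}

The last example proves statement \no3 of the introduction.

\begin{example}\label{forms}
Let $k$ be separably closed and imperfect. By \cite[(4.7)]{GJRW}, there are a $k$-algebra $A$ and a finite extension $K/k$ such that $A_K\cong K[z]$ and $D(A,A_K)$ is infinite of finite exponent. The faithfully flat homomorphisms $A\to A_K$ and $k[z]\to K[z]$ become isomorphic over $k\al$. The first has a kernel on $\Pic$ which is not finitely generated, while the second has trivial kernel.
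\end{example}

\begin{problem}\label{open}
Condition (U) has been made explicit only in the situations of \pref{unip}, \pref{dominant} and \pref{flat}. Example \ref{forms} shows that over an imperfect field it cannot be read off from $f\al$. Over a perfect field of characteristic $p$, is there an explicit criterion for finite generation of $I(X'/X)$ when $X$ is not affine?
\end{problem}

\section{Complements on field extensions and torsion}

The next theorem is proved in \cite[(5.2)]{GJRW} for separated schemes and algebraic extensions, assuming resolution of singularities.

\begin{theorem}
For every $k$-scheme $X$ there is a finite extension $k_1/k$ such that $\Pic(X_K)\to\Pic(X_L)$ is injective for all fields $k_1\subset K\subset L$.
\end{theorem}

\begin{proof}
By \pref{alter}, over a suitable $k_1$ there is a dominant morphism $g\colon V\to X_{k_1}$ with $V$ completed. We may also suppose that the prime divisors $\Delta_1,\dots,\Delta_r$ of $\overline V$ outside $V$ are geometrically integral. For every $K\supset k_1$ they give an exact sequence
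$$0\to\Gamma(V_K)^*/\Lambda(V_K)^*\to\Z^r\to\Pic(\overline V_K)\to\Pic(V_K)\to0.$$
As $\overline V$ is projective, $\Pic(\overline V_K)\to\Pic(\overline V_L)$ is injective. Hence $\Pic(V_K)\to\Pic(V_L)$ is injective, and $\Gamma(V_L)^*=\Gamma(V_K)^*\Lambda(V_L)^*$. The first fact gives $D(X_L/X_K)\subset D(g_K)$. By \pref{descent}, the second then gives $D(X_L/X_K)=0$.
\end{proof}

\begin{corollary}
Let $k$ be perfect of characteristic $p$. If $X$ is seminormal, then ${}_n\Pic(X)$ is finite for every $n\ge1$. If $k$ is infinite and $X$ is affine, then ${}_p\Pic(X)$ is finite if and only if $X\red$ is seminormal.
\end{corollary}

\begin{proof}
By \pref{known}(3) we need only consider $n=p$. Let $f$ be the absolute Frobenius of $X$, made into a $k$-morphism by twisting the structure map of its source. Then $D(f)={}_p\Pic(X)$. Conditions (T) and (J) hold because $f$ is a universal homeomorphism. If $X$ is seminormal, then $\cS_f=0$, and (U) holds by \pref{unip}.

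Now let $X=\Spec(A)$; we may take $A$ reduced. If $A\ne A^+$, there is $b\in A^+-A$ with $b^2,b^3\in A$. Then $b^p\in A$, so $b$ gives a nonzero section of $\cS_f$. For infinite $k$, (U) fails by \pref{unip}(2).
\end{proof}

Finally, we remove the hypothesis $S_2$ from \cite[(6.5)]{GJRW}. Boundedness of the torsion for seminormal schemes is mentioned as unknown in \cite{Be}.

\begin{corollary}
If $k$ is finitely generated over $\Q$ and $X$ is seminormal, then $\Pic(X)$ is the direct sum of a free abelian group and a finite group.
\end{corollary}

\begin{proof}
The class $\mathcal C$ of such direct sums is closed under subgroups, extensions, and quotients by finitely generated subgroups. It contains $K^*$ for every finitely generated field $K$, since the units of a normal model of $K$ over $\Z$ are finitely generated and its divisors form a free group.

The normalization of $X$ has finitely generated Picard group \cite[(6.1)]{GJRW}. By \pref{known}(4) and \pref{seminormal}(2), it is therefore enough to show that the Galois-invariant part of $\Img(\kappa_{X\al})$ lies in $\mathcal C$. Write this part as $G/F$, where $F=\Ker(\kappa_{X\al})$ is finitely generated.

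Choose a finite extension $K/k$ such that $\Gal(k\al/K)$ acts trivially on $F$ and on $H^1(X\al,\Z)$. For $t\in G$, the map $\sigma\mapsto\sigma t-t$ is a homomorphism $\Gal(k\al/K)\to F$ with finite image. If $m$ is the order of the torsion subgroup of $F$, it follows that $mG\subset H^1(X\al,\Z)\otimes K^*$. As ${}_mG$ is finite, both $G$ and $G/F$ lie in $\mathcal C$.
\end{proof}

\end{document}
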